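# Optimal bounds for geodesic periods of large codimension in rank one locally symmetric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We restrict a fixed tempered automorphic form on a compact real, complex or quaternionic hyperbolic manifold to a totally geodesic cycle of large codimension. We bound the resulting periods over spectral intervals of bounded length, with the best possible exponent. Up to $\varepsilon$, each period gains a full power of the spectral parameter over the bounds of Möllers–Ørsted and Möllers–Su. The lattice need not be arithmetic. For closed geodesics in real hyperbolic manifolds, the bound for a single period is optimal as well.

## Introduction

The restriction of a Laplace eigenfunction on a locally symmetric space to a compact totally geodesic cycle is real analytic, so its spectral coefficients decay exponentially. These coefficients are the *geodesic periods* of the eigenfunction. The difficult question is the size of the polynomial factor in front of the exponential. For closed geodesics on arithmetic surfaces, Waldspurger's formula relates it to the Lindelöf hypothesis.

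The method of Bernstein and Reznikov [BR04] gives a first bound, usually called the convexity bound. Möllers–Ørsted [MØ17] and Möllers–Su [MS17] established it in rank one. In this paper we find the optimal exponent in short intervals when the cycle has small dimension compared with the ambient manifold. The exponent differs both from convexity and from the analogue of the Lindelöf hypothesis. It is attained when a compact hyperplane meets the cycle orthogonally.

### Statement of the results

Let $\mathbb F=\mathbb R,\mathbb C$ or $\mathbb H$ and $d=\dim_{\mathbb R}\mathbb F$. Let $\Gamma$ be a torsion-free cocompact lattice in $G=\mathrm U(1,n;\mathbb F)$ and $X=\Gamma\backslash H^n_{\mathbb F}$. Suppose that the stabilizer of $H^m_{\mathbb F}\subseteq H^n_{\mathbb F}$ in $\Gamma$ has compact quotient $Y$, where $1\le m<n$. Put
$$N=nd,\qquad M=md,\qquad \rho=\tfrac12(N+d-2).$$

Fix an eigenfunction $f$ on $X$ with $\Delta_Xf=af$ and $a\ge\rho^2$. This excludes only finitely many eigenvalues. Choose an orthonormal basis $\{g_j\}$ of $L^2(Y)$ with $\Delta_Yg_j=\nu_j^2g_j$ and $\nu_j\ge0$, and write
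$$P_Y(f,g_j)=\int_Y f g_j .$$
The convexity bound of [MØ17, MS17] is
$$\sum_{\nu_j\le T}e^{\pi\nu_j}|P_Y(f,g_j)|^2\ll T^{2N-M-3}.\tag{0.1}$$

**Theorem A.** *Assume $n\ge602m$. For every $\varepsilon>0$ and $T\ge1$,*
$$\sum_{|\nu_j-T|\le1}e^{\pi\nu_j}|P_Y(f,g_j)|^2\ll_{\Gamma,f,\varepsilon}T^{2N-M-5+\varepsilon}.$$

**Corollary B.** *Assume $n\ge602m$. Then:*

1. $|P_Y(f,g_j)|\ll \nu_j^{\frac{2N-M-5}{2}+\varepsilon}e^{-\frac\pi2\nu_j}$ *as $j\to\infty$.*
2. $\sum_{\nu_j\le T}e^{\pi\nu_j}|P_Y(f,g_j)|^2\ll T^{2N-M-4+\varepsilon}$.

A *hyperplane* is a $G$-translate of $H^{n-1}_{\mathbb F}$. The following lower bound holds for all $m<n$.

**Theorem C.** *Let $S$ be a hyperplane meeting $H^m_{\mathbb F}$ orthogonally, and let $\Gamma_S$ be its stabilizer in $\Gamma$. If $\Gamma_S\backslash S$ is compact and $\int_{\Gamma_S\backslash S}f\ne0$, then for large $T$*
$$\sum_{\nu_j\le T}e^{\pi\nu_j}|P_Y(f,g_j)|^2\gg T^{2N-M-4}.$$
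*For every $\mathbb F,m,n$ there is a lattice for which infinitely many linearly independent $f$ satisfy these hypotheses.*

Thus the exponents in Theorem A and Corollary B (2) cannot be lowered. If $Y$ is a closed geodesic in a real hyperbolic manifold, a unit interval contains $O(1)$ of the $\nu_j$. In that case the individual bound
$$|P_Y(f,g_j)|\ll\nu_j^{N-3+\varepsilon}e^{-\frac\pi2\nu_j}$$
is optimal too.

We have not optimized the constant $602$. The method does not reach cycles of small codimension or the octonionic plane, and it says nothing about varying $f$.

### Relation to previous work

- The closest results are those of Möllers–Ørsted [MØ17] for $\mathbb F=\mathbb R$ and Möllers–Su [MS17] for general $\mathbb F$. They allow every codimension and noncompact $X$. For a single period they give the exponent $\frac12(2N-M-3)$, which Corollary B (1) lowers by $1-\varepsilon$.
- The related problem for products of eigenfunctions was studied by Sarnak [Sar94]. For lattices in $\mathrm{PSL}_2(\mathbb R)$, power savings over convexity for several kinds of periods are due to Bernstein–Reznikov [BR10], Reznikov [Rez08] and Adve et al. [A+25]. Those exponents are not expected to be optimal.
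- Section 2.3 draws on ideas from homogeneous dynamics. Its energy inequality is of Margulis type [EMM98], and the proof resembles Kaufman's proof of Marstrand's projection theorem. Combining transversal dimension with a spectral estimate follows Venkatesh [Ven10] and Lindenstrauss–Mohammadi [LM23]; see Ohm–Sanchez [OS25] for hyperplanes. We use no theorem from these papers.

### Method of proof

Let $u(y)$ be the mean of $f$ over the sphere of radius about $\log T$ normal to $Y$ at $y$. The coefficients of $u$ at frequency $T$ are explicit multiples of the periods. We show that $u$ behaves like a bounded function concentrated within distance $1/T$ of at most $T^\varepsilon$ Lipschitz graphs of codimension $d$.

Radon inversion expresses $u$ through averages of $f$ over large pieces of hyperplanes. In high dimension, very few hyperplanes have a large average. An energy inequality shows that this sparsity survives further averaging along the hyperplanes. If two exceptional hyperplanes orthogonal to $Y$ pass near the same distant point, their difference locates $Y$ as seen from that point, so such pairs are rare. An induction on scales combines these two facts.

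### Structure of the paper

Section 1 relates periods to spherical means. Section 2 treats averages over hyperplanes. Section 3 introduces a norm that controls short spectral intervals, and Section 4 estimates the spherical means in that norm. Section 5 contains the lower bound and the proofs of the main results. Two formulas are derived in the Appendix.

## 1. Geodesic periods and spherical means

Implied constants may depend on $\Gamma$, on $f$, on fixed cutoff functions and on the integer $J$ of Section 4. They never depend on $T$, which is assumed large.

**1.1. Hyperbolic spaces.** Equip the right vector space $V=\mathbb F^{n+1}$ with the Euclidean norm $|\cdot|$ and the form
$$\langle x,x'\rangle=-\bar x_0x_0'+\bar x_1x_1'+\dots+\bar x_nx_n'.$$
A *point* is a vector with $\langle x,x\rangle=-1$, up to a unit scalar. The metric is given by $\cosh\operatorname{dist}(x,x')=|\langle x,x'\rangle|$. With $o=e_0$, we have $|x|\asymp e^{\operatorname{dist}(o,x)}$ and $\|g\|=e^{\operatorname{dist}(o,go)}$. For $g\in G$ and $w\in V$,
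$$|g^{-1}w|^2=\langle w,w\rangle+2|\langle go,w\rangle|^2.\tag{1.1}$$

A vector $v$ with $\langle v,v\rangle=1$ defines the hyperplane $S_v$ of points orthogonal to it, and $\sinh\operatorname{dist}(x,S_v)=|\langle x,v\rangle|$. By (1.1), $g^{-1}v$ is bounded exactly when $go$ is within bounded distance of $S_v$.

Put
$$\kappa=N-2,\qquad \kappa'=\kappa-(M-d).$$
Balls of radius $r$ have volume $O(e^{\kappa r})$ in $H^{n-1}_{\mathbb F}$ and $O(e^{\kappa'r})$ in $H^{n-m}_{\mathbb F}$ when $n-m\ge2$. We use two consequences of the thinness of triangles.

- **(H1)** If $\operatorname{dist}(x,x'')+\operatorname{dist}(x'',x')\le\operatorname{dist}(x,x')+O(1)$, then $x''$ is within $O(1)$ of the segment $[x,x']$.
- **(H2)** The set $B(o,t)\cap B(x,r)$ lies in a ball of radius $\frac12(t+r-\operatorname{dist}(o,x))+O(1)$.

Let $\angle(w,w')$ be the Euclidean angle between the lines $w\mathbb F$ and $w'\mathbb F$. For $w\ne0$, and for points $x,x'$ with $|x|\asymp|x'|$,
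$$\angle(w,go)\ll\frac{|g^{-1}w|}{|w|},\qquad \cosh\operatorname{dist}(x,x')\ll1+|x|^2\angle(x,x').\tag{1.2}$$
The first estimate follows from the Cartan decomposition, since $g$ expands only one $\mathbb F$-line. For the second, project $x'$ onto $x\mathbb F$ in the Euclidean metric.

**1.2. Hyperplanes orthogonal to the cycle.** We take $H^m_{\mathbb F}=\{x_{m+1}=\dots=x_n=0\}$ and identify it with the unit ball in $\mathbb F^m$. The projection onto it and the distance to it are given by
$$y(x)=(x_1,\dots,x_m)x_0^{-1},\qquad \sinh r(x)=|(x_{m+1},\dots,x_n)|.$$
The fiber $X_y$ over $y$ is a copy of $H^{n-m}_{\mathbb F}$. For a unit vector $\omega\in\mathbb F^m$, set
$$v(\omega,y)=(1-|\omega^*y|^2)^{-1/2}\,(\overline{\omega^*y},\,\omega,\,0).$$
Then $S_{v(\omega,y)}$ is the union of the fibers over the affine hyperplane $\{y':\omega^*y'=\omega^*y\}$.

**Lemma 1.1.** *Let $|y|,|y'|\le\frac12$ and $g\in G$.*

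1. *If $|y-y(go)|\ll\|g\|^{-1}$, then $go$ is within $O(1)$ of $X_y$, and*
$$|g^{-1}v(\omega,y)|\ll1,\qquad |g^{-1}v(\omega,y)-g^{-1}v(\omega',y)|\ll|\omega-\omega'|.$$
2. *We have $v(\omega,y)-v(\omega,y')=xz$, where $x$ is a point with $|x|\ll1$ and $z\in\mathbb F$ satisfies $|z|\asymp|\omega^*(y-y')|$. In particular,*
$$|g^{-1}v(\omega,y)-g^{-1}v(\omega,y')|\asymp\|g\|\,|\omega^*(y-y')|.$$

*Proof.* The vector $w=(\overline{\omega^*y},\omega,0)$ is linear in $\omega\in\mathbb F^m$, and these vectors form the orthogonal complement of $X_y$. We have $|\langle w,go\rangle|\le\|g\||\omega||y-y(go)|$, so (1) follows from (1.1).

For (2), write $v(\omega,y)=(\zeta,\omega\sqrt{1+|\zeta|^2},0)$. Here $\zeta$ is a bi-Lipschitz function of $\omega^*y$, and $\zeta\mapsto\sqrt{1+|\zeta|^2}$ is $\frac12$-Lipschitz on the relevant ball. The difference $w$ of the two vectors therefore satisfies $-\langle w,w\rangle\asymp|w|^2\asymp|\omega^*(y-y')|^2$. ∎

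**1.3. Proportionality.** Let $u_r(y)$ be the mean of $f$ over the sphere of radius $r$ about $y$ in $X_y$. This is a function on $Y$, bounded by $\|f\|_\infty$. Write $a=\rho^2-\lambda^2$ with $\lambda\in i\mathbb R$.

**Proposition 1.2.** *We have $\int_Yu_rg_j=c_j(r)P_Y(f,g_j)$. If $j\to\infty$ while $z=\nu_j/\cosh r$ stays in a compact subset of $(0,\infty)$, then*
$$c_j(r)=C\,\nu_j^{-\frac{2N-M+d-4}{2}}e^{\frac\pi2\nu_j}\big(z^\rho K_\lambda(z)+o(1)\big),$$
*where $C>0$ is a constant and $K_\lambda$ is the $K$-Bessel function.*

*Proof.* Averaging $f$ over $\mathrm U(n-m;\mathbb F)$ gives the eigenfunction $x\mapsto u_{r(x)}(y(x))$. On functions invariant under this group,
$$-\Delta_X=\partial_r^2+\big((N-M-1)\coth r+(M+d-1)\tanh r\big)\partial_r-\frac{\Delta_Y}{\cosh^2r}.$$
Hence $r\mapsto\int_Yu_rg_j$ solves the eigenvalue equation with $\Delta_Y$ replaced by $\nu_j^2$. It is regular at $0$, with value $P_Y(f,g_j)$. Let $c_j$ be the regular solution with $c_j(0)=1$. Its asymptotics are computed in Appendix A.1. ∎

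## 2. Averages over hyperplanes

In Sections 2–4 we assume $n\ge602m$, so that $\kappa\ge600M$. Fix a large constant $C_0$ and put
$$\mathcal S=\{v:\langle v,v\rangle=1,\ |v|\le C_0\},\qquad \Gamma(Q)=\{\gamma\in\Gamma:C_0^{-1}Q\le\|\gamma\|\le C_0Q\}.$$
The results of this section hold for every $C_0$. Functions on $\mathcal S$ are extended by zero to $V$. For such a function let
$$\|\phi\|_\delta^2=\sum_B\sup_B|\phi|^2,$$
where $B$ runs over the grid of cubes of side $\delta$ in $V$.

**2.1. Counting lattice points.**

**Lemma 2.1.** *Let $v\in\mathcal S$, $w\in V$, $\theta>0$ and $Q\ge1$. Then*
$$\#\{\gamma\in\Gamma(Q):|\gamma^{-1}v|\ll1,\ |\gamma^{-1}w|\ll\theta\}\ll Q^\kappa(1+|w|/\theta)^{-\kappa/2}.$$

*Proof.* The points $\gamma o$ are uniformly separated and lie within $O(1)$ of $S_v$. So a ball of radius $r$ contains $O(e^{\kappa r})$ of them. This settles the case $|w|\le\theta$.

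Otherwise put $\sigma=\theta/|w|$. If the set is nonempty, then $\sigma\gg1/Q$. By (1.2), any two of the points have angle $O(\sigma)$, hence distance at most $\log(Q^2\sigma)+O(1)$. By (H2), they all lie in a ball of radius $\frac12\log(Q^2\sigma)+O(1)$. ∎

**2.2. A mean square estimate.** For $v\in\mathcal S$ define
$$U_Q(v)=\sup_\psi\,Q^{-\kappa}\Big|\int_{S_v}f(x)\psi(x/Q)\,dx\Big|.$$
The supremum is over smooth functions $\psi$ on $V$ that are invariant under unit scalars, are supported in $|x|\le C_0$, and have $C^{N+d+1}$-norm at most $1$. Clearly $U_Q\ll1$.

**Lemma 2.2.** *For large $Q$ we have $\|U_Q\|_{1/Q}^2\ll Q^{d+1}$.*

*Proof.* Let $\mathcal K\subset G$ be a large compact set. Let $B_Q$ be the set of points of $S_{e_n}$ with $|x|\le CQ$, for a large constant $C$, represented with $x_0>0$. Expanding $\psi\circ g$ in a Fourier series on a fixed cube gives, for $g\in\mathcal K$,
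$$U_Q(ge_n)\ll\sum_\xi\frac{|F_\xi(g)|}{(1+|\xi|)^{N+d+1}},\qquad F_\xi(g)=Q^{-\kappa}\int_{B_Q}f(gx)e^{i\xi\cdot x/Q}\,dx.$$
Here $\xi$ runs over a lattice in $V\simeq\mathbb R^{N+d}$.

For $z\in V$, the map $Z_zw=z\langle e_n,w\rangle-e_n\langle z,w\rangle$ belongs to the Lie algebra of $G$. The vectors $Z_ze_n$ fill the tangent space at $e_n$ of the quadric $\langle v,v\rangle=1$, which has dimension $N+d-1$.

Given $v\in\mathcal S$, the elements $g\in\mathcal K$ with $|ge_n-v|\le1/Q$ form a set of measure $\gg Q^{-(N+d-1)}$. For each of them, $v=g\exp(Z_z/Q)e_n$ with $|z|\ll1$. If we choose one $v$ from each cube, these sets have bounded overlap. Therefore
$$\|U_Q\|_{1/Q}^2\ll Q^{N+d-1}\sup_\xi\int_{\Gamma\backslash G}\sup_{|z|\ll1}|F_\xi(g\exp(Z_z/Q))|^2\,dg.\tag{2.1}$$

Choose $\ell_x\in G$ fixing $e_n$ with $\ell_xo=x$. Let $\pi$ be the representation generated by $f$ under right translation. Then
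$$f(g\exp(Z_z/Q)x)=f_{x,z}(g\ell_x),\qquad f_{x,z}=\pi\big(\exp Z_{\ell_x^{-1}z/Q}\big)f.$$
Since $\|\ell_x\|\ll Q$, the vectors $f_{x,z}$ and their $z$-derivatives of any fixed order lie in a bounded set of smooth vectors. The representation $\pi$ is tempered. By [CHH88], the matrix coefficients of these vectors at $g$ are $O((1+r)e^{-\rho r})$, where $r=\operatorname{dist}(o,go)$.

The Sobolev inequality in $z$ now bounds the integral in (2.1) by a constant times
$$Q^{-2\kappa}\int_{B_Q}\int_{B_Q}(1+\operatorname{dist}(x,x'))e^{-\rho\operatorname{dist}(x,x')}\,dx'\,dx.$$
By (H2) and $\rho>\kappa/2$, the inner integral is $O((Q/|x|)^{\kappa/2})$. The whole expression is thus $O(Q^{-\kappa})$. Finally, $N+d-1-\kappa=d+1$. ∎

**2.3. Sparse functions.** Let $R$ be large and $D\ge R$. For bounded $\phi\ge0$ on $\mathcal S$ define
$$\mathcal T_D\phi(v)=R^{-\kappa}\sum_{\gamma\in\Gamma(R)}\ \sup_{|v'-\gamma^{-1}v|\le C_0D^{-2}}\phi(v'),\qquad v\in\mathcal S.$$
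This operator averages along a hyperplane and allows each piece to move slightly. It is monotone and subadditive, and $\mathcal T_D1\ll1$ by Lemma 2.1.

Call $\Phi\ge0$ *$D$-sparse* if, for some $k\ll1$ and some $\phi\ge0$,
$$\Phi\ll\mathcal T_D^k\phi+D^{-10M},\qquad \|\phi\|_{D^{-2}}\ll D^{30M}.$$

**Proposition 2.3.** *If $\Phi$ is $D$-sparse, then $\Phi\ll D^{30M}$. Moreover, for a sufficiently large constant $C$, the set $\{\Phi\ge CD^{-10M}\}$ is covered by $O(D^{80M})$ balls of radius $D^{-5/3}$.*

*Proof.* The first assertion is clear. Put $\delta=D^{-2}$ and $p=243M<\kappa/2$. For a finitely supported positive measure $\mu$, let
$$E_\theta(\mu)=(\mu\times\mu)\{|v-v'|\le\theta\},\qquad \mathcal E(\mu)=\sup_{\theta\ge\delta}(\delta/\theta)^pE_\theta(\mu).$$
We have $E_\theta(\mu)\asymp\sum_B\mu(B)^2$, summed over the cubes of side $\theta$.

Suppose that $\mu$ is supported on $\mathcal S$ and has mass $O(1)$. Let $\mu_\gamma$ be its image under $\gamma^{-1}$, restricted to $|v|\le2C_0$, and put
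$$\mu'=R^{-\kappa}\sum_{\gamma\in\Gamma(R)}\mu_\gamma.$$
This again has mass $O(1)$. We claim that
$$\mathcal E(\mu')\ll\mathcal E(\mu)+D^{-p}.\tag{2.2}$$

The scales $\theta>1/R$ contribute $O((\delta R)^p)=O(D^{-p})$. Let $\delta\le\theta\le1/R$, and let $B$ be a cube of side $\theta$. If $\mu_\gamma(B)\ne0$, then $\gamma B$ is bounded. By Lemma 2.1, this happens for $O(R^\kappa)$ elements $\gamma$. The Cauchy–Schwarz inequality gives
$$\mu'(B)^2\ll R^{-\kappa}\sum_\gamma\mu_\gamma(B)^2.$$
Sum over $B$ and apply Lemma 2.1 with $w=v-v'$:
$$\begin{aligned}E_\theta(\mu')&\ll\iint(1+|v-v'|/\theta)^{-\kappa/2}\,d\mu(v)\,d\mu(v')\\&\ll\sum_{l\ge0}2^{-l\kappa/2}E_{2^l\theta}(\mu)\ll(\theta/\delta)^p\mathcal E(\mu).\end{aligned}$$
This proves (2.2). Moving the atoms by $O(\delta)$, or discarding some of them, increases $\mathcal E$ by at most a constant factor.

Now take $K$ points of $\{\mathcal T_D^k\phi\ge D^{-10M}\}$ that are $D^{-5/3}$-separated, and let $\mu$ be the uniform probability measure on them. Then
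$$\mathcal E(\mu)\le K^{-1}+D^{-p/3}.$$
Apply the operation $\mu\mapsto\mu'$ a total of $k$ times. After each application, move the atoms to points where the corresponding suprema in $\mathcal T_D^k\phi$ are attained up to a factor $2$. This produces a measure $\mu_k$ on $\mathcal S$ with
$$\int\phi\,d\mu_k\gg D^{-10M},\qquad \mathcal E(\mu_k)\ll K^{-1}+D^{-81M}.$$
By Cauchy–Schwarz over the cubes of side $\delta$,
$$D^{-20M}\ll\|\phi\|_\delta^2E_\delta(\mu_k)\ll D^{60M}(K^{-1}+D^{-81M}).$$
Since $D$ is large, $K\ll D^{80M}$. A maximal separated set gives the required cover. ∎

## 3. A norm controlling short spectral intervals

**3.1. Lipschitz graphs.** Write $y=(y_1,y^\flat)\in\mathbb F\times\mathbb F^{m-1}$. A Borel function $w\ge0$ on $\mathbb F^m$ is *admissible* if
$$\int_{\mathbb F^{m-1}}w(\Lambda(y^\flat),y^\flat)^2\,dy^\flat\le1$$
for every $1$-Lipschitz map $\Lambda:\mathbb F^{m-1}\to\mathbb F$. Using Lebesgue measure, define
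$$\|F\|_*=\sup_{w\text{ admissible}}\int|F|w\,dy.$$
This norm is monotone in $|F|$. For $m=1$ it is the $L^1$-norm.

**Lemma 3.1.**

1. *If $B$ is a ball of radius $\ell$, then $\|1_B\|_*\ll\ell^{(M+d)/2}$.*
2. *Let $\omega$ be a unit vector with $|\omega-e_1|\le\frac1{10}$. Let $B_l$ be balls of radius $\ell$ with $100\ell$-separated centers, all meeting a slab $\{|\omega^*y-z|\le\ell\}$. If $F_l$ is supported in $B_l$, then $\|\sum F_l\|_*^2\le\sum\|F_l\|_*^2$.*

*Proof.* For (1), apply Cauchy–Schwarz on each slice where $y_1$ is constant.

For (2), fix an admissible $w$. Let $a_l^2$ be the supremum of the integrals of $w^21_{B_l}$ over $1$-Lipschitz graphs. Then $\int|F_l|w\le a_l\|F_l\|_*$. Points $y,y'$ in different balls satisfy
$$|y_1-y_1'|\le6\ell+\tfrac1{10}|y-y'|\le\tfrac15|y-y'|.$$
By Kirszbraun's extension theorem, any pieces of $1$-Lipschitz graphs, one in each ball, therefore lie on a single $1$-Lipschitz graph. Hence $\sum a_l^2\le1$, and (2) follows by Cauchy–Schwarz. ∎

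**3.2. A trace inequality.** For a function $\chi$ on $\mathbb F^m\simeq\mathbb R^M$, let $\chi_T$ be the Fourier multiplier with symbol $\chi(\xi/T)$. Fix a small $c>0$, depending only on $m$ and $d$. A *frequency cutoff* is a smooth $\chi$ supported within distance $c$ of a vector $\xi_0=\tau_0e_1$ with $\frac12\le\tau_0\le2$.

**Lemma 3.2.** *Let $\varphi\in L^2(Y)$ be a unit vector in the span of the $\bar g_j$ with $|\nu_j-T|\le1$, lifted to the unit ball. Let $\eta$ be smooth and supported in $|y|<2c$, and let $\chi$ be a frequency cutoff. Then*
$$\Big|\int\chi_TF\cdot\overline{\eta\varphi}\,dy\Big|\ll T^{\frac{d-1}2}\|\chi_TF\|_*.$$

*Proof.* We use a flux identity of Rellich type. Choose a real smooth $\tilde\chi$, equal to $1$ on the support of $\chi$ and supported within $2c$ of $\xi_0$. We may replace $\eta\varphi$ by $h=\tilde\chi_T(\eta\varphi)$. It suffices to show that the integral of $|h|^2$ over any $1$-Lipschitz graph is $O(T^{d-1})$.

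Extend the hyperbolic metric on $|y|\le2c$ to a metric on $\mathbb F^m$ that is $O(c)$-close to the Euclidean one and equals it outside a compact set. Its Laplacian satisfies
$$\|h\|_2\ll1,\qquad\|(\Delta-T^2)h\|_2\ll T.$$
Indeed, $\|(\Delta_Y-T^2)\varphi\|_2\ll T$, and the commutators of $\Delta$ with $\eta$ and with $\tilde\chi_T$ each contribute $O(T)$.

Given a $1$-Lipschitz map $\Lambda$, put
$$\sigma(y)=\operatorname{Re}(y_1-\Lambda(y^\flat)),\qquad W=(1+c^2T^2\sigma^2)^{-1}.$$
Green's formula gives
$$cT\operatorname{Im}\int W\bar h\,(d\sigma,dh)\,d\mathrm{vol}=\operatorname{Im}\int\arctan(cT\sigma)\,\bar h\,\Delta h\,d\mathrm{vol}=O(T).\tag{3.1}$$

Because of its Fourier support, $h$ satisfies $dh-iT\xi_0h=k*h$, with a kernel such that
$$|k(y)|\le C(cT)^{M+1}(1+cT|y|)^{-M-3}.$$
Also $W(y+y')\le CW(y)(1+cT|y'|)^2$. In both estimates $C$ is independent of $c$. Hence
$$\int W|dh-iT\xi_0h|^2\le(C'cT)^2\int W|h|^2,$$
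again with $C'$ independent of $c$. For small $c$ we have $(d\sigma,\xi_0)\ge\frac14$ and $|d\sigma|\le2$ almost everywhere. So (3.1) yields $\int W|h|^2\ll T^{-1}$.

The Fourier support of $h$ also gives, for every $A$,
$$|h(y)|^2\ll T^M\int|h(y')|^2(1+T|y-y'|)^{-A}\,dy'.$$
Integrating over the graph of $\Lambda$, we obtain $O(T^d\int W|h|^2)=O(T^{d-1})$. ∎

## 4. Estimating the spherical means

Fix $\psi\in C_c^\infty(V)$, invariant under unit scalars and supported in $\{x_0\ne0,\ |y(x)|<c\}$. Define
$$u(y)=T^{-\kappa'}\int_{X_y}f(x)\psi(x/T)\,dx,\tag{4.1}$$
extended by zero to $\mathbb F^m$. This section proves the following estimate.

**Theorem 4.1.** *For every frequency cutoff $\chi$ and every $\varepsilon>0$, we have $\|\chi_Tu\|_*\ll T^{-d+\varepsilon}$.*

Fix an integer $J\ge\max(3,20M/\varepsilon)$ and put $R=T^{1/J}$. A function is *negligible* if it is $O(T^{-A}(1+|y|)^{-A})$ for every $A$. By Lemma 3.1 (1), its norm is then $O(T^{-A})$ for every $A$. We take $C_0$ larger than the constants in the geometric estimates below, none of which depend on $C_0$.

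**4.1. Decomposition along a tree.** Let $\Omega$ be the set of points with $\psi(x/T)\ne0$. These satisfy $|x|\asymp T$. For $x\in\Omega$ and $1\le i\le J$, let $x(i)$ be the point at distance $i\log R$ on the ray from $o$ through $x$. Put
$$\Gamma_i=\{\gamma\in\Gamma:|\log\|\gamma\|-i\log R|\le\operatorname{diam}X\}.$$
Some $\gamma\in\Gamma_i$ has $\gamma o$ within $\operatorname{diam}X$ of $x(i)$, and then $|\gamma^{-1}x|\ll R^{J-i}$. Conversely, by (H1), this inequality for $\gamma\in\Gamma_i$ forces $\gamma o$ to be within $O(1)$ of $x(i)$.

Choose a radial $\eta\in C_c^\infty(V)$, nonnegative and equal to $1$ on a large ball. The functions
$$\eta_\gamma(x)=\frac{\eta(R^{i-J}\gamma^{-1}x)}{\sum_{\gamma'\in\Gamma_i}\eta(R^{i-J}\gamma'^{-1}x)},\qquad\gamma\in\Gamma_i,$$
form a partition of unity on $\Omega$. The denominator is at least $1$. Where the numerator is nonzero, only the $O(1)$ elements $\gamma'$ with $\|\gamma^{-1}\gamma'\|\ll1$ contribute to it.

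A *node* of generation $i$ and height $t=J-i$ is a sequence $\alpha=(\gamma_1,\dots,\gamma_i)$, with $\gamma_l\in\Gamma_l$, for which
$$\psi_\alpha(x)=\psi(x/T)\eta_{\gamma_1}(x)\cdots\eta_{\gamma_i}(x)$$
does not vanish identically on $\Omega$. Its descendants are its extensions. Put
$$\gamma_\alpha=\gamma_i,\qquad y_\alpha=y(\gamma_\alpha o),\qquad v_\alpha(\omega,y)=\gamma_\alpha^{-1}v(\omega,y).$$
The root is the empty sequence, with $\gamma_\alpha=1$. Nodes have three properties.

- **(T1)** If $\beta$ is a descendant of $\alpha$, $s$ generations later, then $\|\gamma_\alpha^{-1}\gamma_\beta\|\asymp R^s$. The element $\gamma_\beta$ determines $\beta$ up to $O(1)$ choices.
- **(T2)** On points, $\psi_\alpha(\gamma_\alpha x)=\tilde\psi_\alpha(x/R^t)$. The functions $\tilde\psi_\alpha$ are invariant under unit scalars and lie in a bounded subset of $C_c^\infty(V)$.
- **(T3)** If $\psi_\alpha(x)\ne0$, then $|y(x)-y_\alpha|\ll R^{-i}$.

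Property (T1) holds because the points $\gamma_lo$ are close to the points $x(l)$ of a single ray. For (T2), observe that the linear maps $R^{-i}\gamma_i$ and $R^{l-i}\gamma_l^{-1}\gamma_i$ are bounded, and replace the reciprocal in $\eta_\gamma$ by a smooth function agreeing with it on $[1,\infty)$. Property (T3) follows from (1.2).

Define
$$u_\alpha(y)=R^{-\kappa't}\int_{X_y}f\psi_\alpha.$$
Then $u_\alpha\ll1$, and at the root $u_\alpha=u$. Summing over the descendants $s$ generations later gives
$$u_\alpha=R^{-\kappa's}\sum_\beta u_\beta.\tag{4.2}$$
Let $B_\alpha$ be the ball about $y_\alpha$ of radius $C_1R^{-i}$, with $C_1$ so large that the concentric ball of half the radius supports $u_\alpha$. For the root, take $B_\alpha=\{|y|\le\frac14\}$.

Let $\mathcal Ru_\alpha(\omega,y)$ be the Euclidean integral of $u_\alpha$ over $\{y':\omega^*y'=\omega^*y\}$. The volume element of $S_{v(\omega,y)}$ is the product of the Euclidean measure on this base, the volume on the fibers, the factor $\cosh^{M-d}r$, and a uniformly smooth positive function on the base. The function $T/\cosh r$ is a smooth function of $x/T$ on the support of $\psi$. So (T2) gives
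$$|\mathcal Ru_\alpha(\omega,y)|\ll R^{-i(M-d)}U_{R^t}(v_\alpha(\omega,y)),\qquad y\in2B_\alpha.\tag{4.3}$$

**4.2. Cones and slabs.** Let $s\le J$ run over the powers $1,3,9,\dots$ of $3$, and write $D=R^s$. For each $s$, choose a smooth partition of unity at scale $D^{-5}$ on the projective space of $\mathbb F^m$. Let $\Theta_s$ be the family of nonzero products of $\chi$ with one member of each of the partitions at levels $1,3,\dots,s$.

Then $\chi$ is the sum of the $O(R^{5(M-d)})$ elements of $\Theta_1$. Each $\vartheta\in\Theta_s$ is a sum of $O(D^{10(M-d)})$ elements of $\Theta_{3s}$, which we call its *parts*.

Choose unit vectors $\omega_\vartheta$ whose lines meet the supports of the $\vartheta$. We arrange that $|\omega_\vartheta-e_1|\le\frac1{10}$, and that $|\omega_{\vartheta'}-\omega_\vartheta|\ll D^{-5}$ for each part $\vartheta'$ of $\vartheta$. Put $u_{\alpha,\vartheta}=\vartheta_Tu_\alpha$. The kernel of $\vartheta_T$ is $O(T^M(1+TD^{-5}|y|)^{-A})$ for every $A$. Hence
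$$u_{\alpha,\vartheta}\text{ is negligible outside }B_\alpha\text{ if }t\ge6s.\tag{4.4}$$

For $\vartheta\in\Theta_s$ and $y\in B_\alpha$, define a slab and a normalized norm:
$$\Sigma(\alpha,\vartheta,y)=\{y'\in B_\alpha:|\omega_\vartheta^*(y'-y)|\le D^{-3}R^{-i}\},$$
$$\mathcal N(\alpha,\vartheta,y)=T^dR^{i(M-d)/2}\,\big\|1_{\Sigma(\alpha,\vartheta,y)}\,u_{\alpha,\vartheta}\big\|_*.$$
For $v\in\mathcal S$, let $\Phi_{t,s}(v)$ be the supremum of $\mathcal N(\alpha,\vartheta,y)^2$ over all nodes $\alpha$ of height $t$, all $\vartheta\in\Theta_s$, and all $y\in B_\alpha$ with $v_\alpha(\omega_\vartheta,y)=v$. An empty supremum is zero.

**4.3. Induction on scales.**

**Proposition 4.2.** *If $3s\le t\le J$, then $\Phi_{t,s}$ is $R^s$-sparse.*

*Proof.* We use induction on $t$, for all $s$ simultaneously. There are at most $J$ steps, so the constants stay bounded. Fix $\alpha,\vartheta,y$ as in the definition of $\Phi_{t,s}$, and write
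$$\omega=\omega_\vartheta,\qquad v=v_\alpha(\omega,y),\qquad\Sigma=\Sigma(\alpha,\vartheta,y).$$

*Step 1: small heights.* Suppose that $t<10s$. Apply the inversion formula (A.2) to $u_{\alpha,\vartheta}$ on $\Sigma$. The range $|z|>R/T$ in that formula is negligible. By Lemma 1.1 and $R^{1-t}\le D^{-2}$, the remaining hyperplanes are represented, after applying $\gamma_\alpha^{-1}$, by vectors within $O(D^{-2})$ of $v$. So (4.3) gives
$$|u_{\alpha,\vartheta}|\ll R^{t(M-d)}U^*(v)+T^{-A}\quad\text{on }\Sigma,\qquad U^*(v)=\sup_{|v'-v|\le C_0D^{-2}}U_{R^t}(v').$$
By Lemma 3.1 (1),
$$\Phi_{t,s}\ll R^{2tM}(U^*)^2+D^{-10M}.$$
Since $U^*\ll1$, Lemma 2.2 gives
$$\|R^{2tM}(U^*)^2\|_{D^{-2}}\ll R^{2tM}R^{t(d+1)/2}\le D^{30M}.$$
Thus $\Phi_{t,s}$ is $D$-sparse. From now on assume $t\ge10s$.

*Step 2: passing to descendants.* Let $\mathcal B$ be the set of descendants $\beta$ of $\alpha$, $s$ generations later, for which $\Sigma_\beta=\Sigma\cap B_\beta$ is nonempty.

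Let $y'\in\Sigma_\beta$, and let $\beta'$ be any node between $\alpha$ and $\beta$, inclusive. By (T3) and Lemma 1.1, the vector $v_{\beta'}(\omega,y')$ is bounded and differs from $v_{\beta'}(\omega,y)$ by $O(D^{-2})$. Hence all the vectors $v_{\beta'}(\omega,y)$ lie in $\mathcal S$. Lemma 2.1 and (T1) give $\#\mathcal B\ll D^\kappa$. Moreover, for any choice of points $y'_\beta\in\Sigma_\beta$, the definition of $\mathcal T_D$ gives
$$D^{-\kappa}\sum_{\beta\in\mathcal B}\Phi_{t-s,s}(v_\beta(\omega,y'_\beta))\le\mathcal T_D^s\Phi_{t-s,s}(v).\tag{4.5}$$

Only $O(D^{\kappa'})$ descendants have $y_\beta$ within $O(R^{-i-s})$ of a given point. Indeed, by Lemma 1.1 (1), their points $\gamma_\beta o$ are close to one fiber, and by (T1) they lie in a ball of radius $\log D+O(1)$. We can therefore split $\mathcal B$ into $O(D^{\kappa'})$ classes, each satisfying the separation condition of Lemma 3.1 (2). That lemma, (4.2), (4.4) and $\kappa=\kappa'+M-d$ give
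$$\mathcal N(\alpha,\vartheta,y)^2\ll D^{-\kappa}\sum_{\beta\in\mathcal B}\mathcal N_\beta^2+T^{-A},\tag{4.6}$$
where
$$\mathcal N_\beta=T^dR^{(i+s)(M-d)/2}\|1_{\Sigma_\beta}u_{\beta,\vartheta}\|_*.$$

*Step 3: using the finer level.* Since $t-s\ge9s$, the induction hypothesis shows that $\Phi_{t-s,3s}$ is $D^3$-sparse. By Proposition 2.3, it is $O(D^{90M})$. It is also less than $CD^{-30M}$ outside the $D^{-5}$-neighborhood of a set $E\subset V$ with
$$\#E\ll D^{240M}.$$

Call $y'\in\Sigma_\beta$ *heavy* if $\mathcal N(\beta,\vartheta',y')^2\ge CD^{-30M}$ for some part $\vartheta'$ of $\vartheta$, and *light* otherwise. By Lemma 1.1 (1),
$$y'\text{ heavy}\quad\Longrightarrow\quad v_\beta(\omega,y')\text{ is within }O(D^{-5})\text{ of }E.\tag{4.7}$$

For each part $\vartheta'$, the set $\omega_{\vartheta'}^*\Sigma_\beta\subset\mathbb F$ has diameter $O(D^{-2}R^{-i-s})$. So any subset of $\Sigma_\beta$ is covered by $O(D^{7d})$ slabs $\Sigma(\beta,\vartheta',y')$ with $y'$ in that subset. Over all parts, this makes $O(D^{10M})$ slabs. Apply the triangle inequality to $u_{\beta,\vartheta}=\sum_{\vartheta'}u_{\beta,\vartheta'}$. It shows that the light points contribute $O(D^{10M}D^{-15M})$ to $\mathcal N_\beta$, and that in all cases
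$$\mathcal N_\beta^2\ll D^{20M}D^{90M}=D^{110M}.\tag{4.8}$$

Call $\beta$ *exceptional* if it has two heavy points $y',y''$ with
$$|\omega^*(y'-y'')|>D^{-3}R^{-i-s}.$$
If $\beta$ is not exceptional, all its heavy points lie in one slab $\Sigma(\beta,\vartheta,y'_\beta)$ with $y'_\beta\in\Sigma_\beta$. In that case
$$\mathcal N_\beta^2\ll\Phi_{t-s,s}(v_\beta(\omega,y'_\beta))+D^{-10M}.\tag{4.9}$$

*Step 4: counting exceptional descendants.* For exceptional $\beta$, put $w=v_\beta(\omega,y')-v_\beta(\omega,y'')$. By Lemma 1.1 (2), we have $|w|\gg D^{-3}$, and $w$ spans the line of $\gamma_\beta^{-1}x$ for a point $x$ within $O(1)$ of $o$. By (4.7), $w$ is within $O(D^{-5})$ of some $w_0\in E-E$. Hence
$$\angle(\gamma_\beta^{-1}x,w_0)\ll D^{-2}.$$
Thus $w_0$ determines the direction of the ray from $o$ through $\gamma_\beta^{-1}x$ up to $O(D^{-2})$. By (1.2), it determines the point at distance $\log D$ on this ray up to $O(1)$.

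By (T1) and (H1), that point is within $O(1)$ of $\gamma_\beta^{-1}\gamma_\alpha o$. Since $\alpha$ is fixed, $w_0$ determines $\beta$ up to $O(1)$ choices. There are therefore $O(D^{480M})$ exceptional descendants.

By (4.8), they contribute $O(D^{590M-\kappa})=O(D^{-10M})$ to (4.6). Using (4.9) and (4.5) for the others, we obtain
$$\Phi_{t,s}\ll\mathcal T_D^s\Phi_{t-s,s}+D^{-10M}.$$
The function $\Phi_{t-s,s}$ is $D$-sparse by induction, so $\Phi_{t,s}$ is $D$-sparse too. ∎

*Proof of Theorem 4.1.* Apply Proposition 4.2 at the root with $s=1$. By Proposition 2.3, every $\mathcal N(\alpha,\vartheta,y)$ is then $O(R^{15M})$. There are $O(R^{5(M-d)})$ symbols in $\Theta_1$, and for each of them $O(R^{3d})$ slabs cover the root ball. Outside that ball, $\chi_Tu$ is negligible. Thus
$$\|\chi_Tu\|_*\ll R^{20M}T^{-d}\le T^{-d+\varepsilon}.\qquad∎$$

## 5. Upper and lower bounds for the periods

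**5.1. The contribution of a compact hyperplane.** Here $m<n$ is arbitrary.

**Proposition 5.1.** *Assume the hypotheses of Theorem C, and let $\cosh r=T$. There is a constant $C$ such that, for large $T$,*
$$\sum_{T/C\le\nu_j\le CT}\Big|\int_Yu_rg_j\Big|^2\gg T^{-d}.$$

*Proof.* After conjugation, $S=S_{e_1}$. Put $Z=S\cap H^m_{\mathbb F}$. For $x\in S$ and $\sigma\ge0$, let $f_\sigma(x)$ be the mean of $f$ over the points $x\sqrt{1+\sigma^2}+e_1z$ with $|z|=\sigma$. Let $\Psi(\sigma)$ be the mean of $f_\sigma$ over $\Gamma_S\backslash S$.

As a function of the distance to $S$, the function $\Psi$ satisfies the eigenvalue equation with eigenvalue $a>0$, and $\Psi(0)\ne0$. So $z\mapsto\Psi(|z|)$ is a smooth, radial, nonconstant function on $\mathbb F$, and hence is not harmonic. Choose a radial $\phi_0\in C_c^\infty(\mathbb F)$ with
$$I=\int_{\mathbb F}\Psi(|z|)\,\Delta\phi_0(z)\,dz\ne0.$$

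Write the points of $H^m_{\mathbb F}$ as $y=p\sqrt{1+|z/T|^2}+e_1z/T$, with $p\in Z$. The sphere defining $u_r(y)$ consists of the points
$$e_1z+(p\cosh r'+w\sinh r')\sqrt{1+|z|^2},\qquad\sinh r'=\frac{\sinh r}{\sqrt{1+|z|^2}},$$
where $w$ runs over the unit normals to $Z$ in $S$. Therefore the mean of $u_r$ over $|z|=\sigma$ is the mean of $f_\sigma$ over the normal sphere of radius $r'$ at $p$.

Take $\eta\in C_c^\infty(Z)$ with integral $1$. As $r'\to\infty$, these spheres, weighted by $\eta(p)$, equidistribute in $\Gamma_S\backslash S$. This is the standard consequence of mixing and the wavefront lemma [EM93]. Put $\phi_T(y)=\eta(p)\phi_0(z)$, periodized to $Y$, and $L=T^{-2}\Delta_Y$. Before periodization, $L\phi_T=\eta(p)\Delta\phi_0(z)+O(T^{-1})$ on its support. It follows that
$$T^d\int_Yu_r\,L\phi_T\longrightarrow I.\tag{5.1}$$
We also have $\|L^k\phi_T\|_q\ll T^{-d/q}$ for $0\le k\le2$ and $q=1,2$.

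For $h\in C_c^\infty(\mathbb R)$, the operators $h(\Lambda^{-2}\Delta_Y)$ are bounded on $L^1(Y)$ uniformly in $\Lambda\ge1$ [BGT04, §2]. Take $h=1$ near $0$. Apply this fact to $xh(x)$ and to a dyadic decomposition of $(1-h(x))/x$. For $1\le B\le T^2$ it gives
$$\|h(BL)L\phi_T\|_1+\|(1-h(L/B))L\phi_T\|_1\ll B^{-1}T^{-d}.$$
Since $u_r\ll1$, a large fixed $B$ in (5.1) leaves
$$\Big|\int_Yu_r\,\big(h(L/B)-h(BL)\big)L\phi_T\Big|\gg T^{-d}.$$
The second factor has spectrum in $\nu_j\asymp T$ and $L^2$-norm $O(T^{-d/2})$. The Cauchy–Schwarz inequality finishes the proof. ∎

**5.2. Proof of the main results.**

*Proof of Theorem A.* Choose $z_0>0$ such that $K_\lambda(z)>0$ for $z\ge z_0$. Choose a nonzero $\eta_1\ge0$ in $C_c^\infty((0,1/(2z_0)))$, and put
$$\tilde u(y)=T^{-\kappa'}\int_{X_y}f(x)\,\eta_1\Big(\frac{\sinh r(x)}T\Big)dx.$$
This is the integral of $u_r(y)$ against a positive measure in $r$ of mass $\asymp1$. For $|\nu_j-T|\le1$, Proposition 1.2 gives
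$$e^{\pi\nu_j}|P_Y(f,g_j)|^2\ll T^{2N-M+d-4}\Big|\int_Y\tilde ug_j\Big|^2.$$
By duality, it remains to prove that every $\varphi$ as in Lemma 3.2 satisfies
$$\Big|\int_Y\tilde u\,\bar\varphi\Big|\ll T^{-\frac{d+1}2+\varepsilon}.\tag{5.2}$$

Use a fixed partition of unity on $Y$. For each piece, conjugate $\Gamma$ by an element of $\mathrm U(1,m;\mathbb F)$ so that the piece lifts to $|y|<c$. Absorb the cutoff and the volume density into $\psi$. The resulting integral is $\int u\,\overline{\eta\varphi}\,dy$, with $u$ as in (4.1) and $\eta=1$ on $|y|\le c$.

We have $\|(T^{-2}\Delta_Y-1)^A\varphi\|_2\ll T^{-A}$ for every $A$. By the semiclassical elliptic estimate, the Fourier transform of $\eta\varphi$ has $L^2$-norm $O(T^{-A})$ outside the annulus $\frac23T\le|\xi|\le\frac32T$. Since $u\ll1$, we may discard those frequencies.

Cover the annulus by a fixed finite partition of unity in $\xi/T$, fine enough that a rotation in $\mathrm U(m;\mathbb F)$ turns each member into a frequency cutoff. Such a rotation again only conjugates $\Gamma$. Lemma 3.2 and Theorem 4.1 bound each term by $O(T^{(d-1)/2}T^{-d+\varepsilon})$. This proves (5.2). ∎

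*Proof of Corollary B.* For (1), keep one term in Theorem A. For (2), sum over unit intervals. ∎

*Proof of Theorem C.* In the range of Proposition 5.1, Proposition 1.2 gives
$$\Big|\int_Yu_rg_j\Big|^2\ll T^{-(2N-M+d-4)}e^{\pi\nu_j}|P_Y(f,g_j)|^2.$$
The lower bound follows.

For the examples, consider the form $-\sqrt2|x_0|^2+|x_1|^2+\dots+|x_n|^2$ over $\mathbb Q(\sqrt2)$, over $\mathbb Q(\sqrt2,i)$, or over the Hamilton quaternions with coefficients in $\mathbb Q(\sqrt2)$. Let $\Gamma$ be a torsion-free subgroup of finite index in its integral unitary group. The Galois conjugate form is definite. Hence $X$, the cycle $Y$, and the quotient of the hyperplane $S=\{x_1=0\}$ are all compact, and $S$ is orthogonal to $H^m_{\mathbb F}$.

Integration over $\Gamma_S\backslash S$ is a singular measure on $X$, so it is not a finite sum of eigenfunctions. Infinitely many eigenfunctions therefore have nonzero integral over $\Gamma_S\backslash S$, and all but finitely many of them have $a\ge\rho^2$. ∎

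## Appendix A. Special functions and integral formulas

**A.1. The radial solution.** Put $q=\frac12(N-M)$, write $\nu_j^2=(\rho-q)^2+\tau^2$, and let $\alpha_\pm=\frac12(q+\lambda\pm i\tau)$. In the variable $\tanh^2r$, the equation of Proposition 1.2 becomes hypergeometric, and
$$c_j(r)=(\cosh r)^{-\rho-\lambda}\,{}_2F_1(\alpha_+,\alpha_-;q;\tanh^2r).\tag{A.1}$$
For $\lambda\notin\mathbb Z$, Gauss's connection formula writes $c_j(r)$ as the sum of
$$(\cosh r)^{-\rho-\lambda}\frac{\Gamma(q)\Gamma(-\lambda)}{\Gamma(q-\alpha_+)\Gamma(q-\alpha_-)}\,{}_2F_1(\alpha_+,\alpha_-;1+\lambda;\cosh^{-2}r)$$
and the same expression with $\lambda$ replaced by $-\lambda$.

As $j\to\infty$ we have $\tau=\nu_j+O(1/\nu_j)$. By Stirling's formula, the denominator is asymptotic to $2\pi(\nu_j/2)^{q-\lambda-1}e^{-\pi\nu_j/2}$. With $z=\nu_j/\cosh r$ in a compact subset of $(0,\infty)$, dominated convergence shows that the hypergeometric series equals $\Gamma(1+\lambda)(z/2)^{-\lambda}I_\lambda(z)+o(1)$. Since $2K_\lambda=\pi(I_{-\lambda}-I_\lambda)/\sin\pi\lambda$, we obtain
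$$c_j(r)=\frac{2^{q-1}\Gamma(q)}\pi\,\nu_j^{1-q-\rho}e^{\frac\pi2\nu_j}\big(z^\rho K_\lambda(z)+o(1)\big).$$
The case $\lambda=0$ follows from the maximum principle on a small circle in $\lambda$. Finally, $2(q+\rho-1)=2N-M+d-4$.

**A.2. Radon inversion.** Polar coordinates over $\mathbb F$ read
$$\int_{\mathbb F^m}h(\xi)\,d\xi=C\int_{|\omega|=1}\int_{\mathbb F}h(\omega\tau)|\tau|^{M-d}\,d\tau\,d\omega.$$
Inserting this in the Fourier inversion formula gives, for $F\in C_c^\infty(\mathbb F^m)$,
$$\vartheta_TF(y)=C'\int_{|\omega|=1}\int_{\mathbb F}\mathcal RF(\omega,y-\omega z)\,k_\omega(z)\,dz\,d\omega,\tag{A.2}$$
where
$$k_\omega(z)=\int_{\mathbb F}\vartheta(\omega\tau/T)|\tau|^{M-d}e^{i\operatorname{Re}(\bar\tau z)}\,d\tau.$$
A symbol $\vartheta\in\Theta_s$ is the product of $\chi$ and a bounded function that is constant on $\mathbb F$-lines. Hence $k_\omega(z)\ll T^M(1+T|z|)^{-A}$ for every $A$, uniformly in $\vartheta$. Also $k_\omega=0$ unless $\omega\mathbb F$ meets the support of $\vartheta$.
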